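\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\varphi}

\begin{document}
\title{\bf A short proof of the classification of\\ lowering-raising triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger classified the normalized lowering-raising (or LR) triples over an arbitrary field; for diameter at least two they fall into nine families. We give a short, self-contained proof of this classification, including the existence of the examples and the fact that no two are isomorphic. We encode an LR triple in one scalar identity, and solve the identity by comparing it with its mirror image.
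\end{abstract}

\section{Introduction}

\noindent
The equitable presentations of $U_q(\mathfrak{sl}_2)$ \cite{ITW} and $\mathfrak{sl}_2$ \cite{BT} each single out three elements that act nilpotently on finite-dimensional irreducible modules. Terwilliger \cite{T} abstracted their behavior in the concept of an LR triple. These triples were studied further by Nomura \cite{N1}, \cite{N2}, and they motivated the $\mathbb Z_3$-symmetric down-up algebra \cite{T2}.
\medskip

\noindent
We recall the concept informally. Take a vector space of dimension $d+1$ over a field $\F$. Two linear maps on it form an LR pair if the space is a direct sum of a sequence of lines, which one map shifts down and the other shifts up. Three maps form an LR triple of diameter $d$ if every two of them form an LR pair. After a rescaling, which is unique, an LR triple becomes \emph{normalized}. For $d\le 1$ there is just one normalized LR triple up to isomorphism. For $d\ge2$ the classification theorem of \cite{T} says that the isomorphism classes are listed, without repetition, by the families
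\begin{gather*}
{\rm NBWeyl}^+_d(\F;j,q),\qquad {\rm NBWeyl}^-_d(\F;j,q),\qquad {\rm NBWeyl}^-_d(\F;t),\\
{\rm NBG}_d(\F;q),\qquad {\rm NBG}_d(\F;1),\qquad {\rm NBNG}_d(\F;t),\\
{\rm B}_d(\F;t,\rho_0,\rho'_0,\rho''_0),\qquad {\rm B}_d(\F;1,\rho_0,\rho'_0,\rho''_0),\qquad {\rm B}_2(\F;\rho_0,\rho'_0,\rho''_0).
\end{gather*}
We reprove the normalization (Proposition \ref{prop:norm}) and the classification (Theorem \ref{thm:main}), for every field and every diameter. No result from the literature is assumed. The other topics of \cite{T}, such as rotators and module structures, are not treated here.
\medskip

\noindent
The only earlier proof that we know is the one in \cite{T}. We keep several of its ingredients and derive them afresh: the tridiagonal form of an LR triple \cite[Proposition 13.39]{T}, the identity \eqref{eq:E} \cite[Proposition 15.1]{T}, a sequence of ratios together with its linear recurrence \cite[Section 25]{T}, and a division into four classes \cite[Section 26]{T}. The simplifications are the following.
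\begin{enumerate}
\item[(i)] The tridiagonal form, the identity \eqref{eq:E}, and a converse all come from one comparison of coefficients (Lemma \ref{lem:key}). The idempotents, trace formulas, and twelve bases of \cite{T} are not needed. By the converse, each example exists as soon as it satisfies \eqref{eq:E}.
\item[(ii)] In \cite[Section 11]{T} the ratios are analyzed through a classification of ``constrained'' sequences, using induction and determinant identities. We replace this by a single subtraction (Lemma \ref{lem:nongeo}).
\item[(iii)] For geometric ratios, the proof of \cite[Theorem 28.4]{T} has nine cases, seven of them omitted, and the Weyl families need a separate argument. We reflect one recurrence to get a second, and solve the two together (Proposition \ref{prop:geo}).
\item[(iv)] For the Weyl families, \cite{T} develops the LR pairs and triples of Weyl and $q$-Weyl type and quotes the spectrum of a tridiagonal matrix. We use a product over roots of unity instead (Lemma \ref{lem:weyl}).
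\end{enumerate}

\noindent
Some of our steps have relatives elsewhere. The transposition in Proposition \ref{prop:exist} is close to the reflector of \cite[Section 6]{T} and to the antidiagonal transpose in \cite[Sections 4, 5]{N2}. Lemma \ref{lem:weyl} is in substance the known reduction of a continuous $q$-Hermite polynomial to a Chebyshev polynomial at a root of unity; see \cite[Section 2]{AAK}. Identities of the shape \eqref{eq:key} also govern the orthogonal polynomials of Brenke type, which Chihara classified \cite{Chi}.
\medskip

\noindent
Here is the plan. Section 2 fixes notation. Sections 3--5 reduce the problem to a scalar identity and treat normalization. Section 6 lists the families and states the theorem. Section 7 contains the two reflection arguments. Sections 8--11 deal with the four classes in turn.

\section{Preliminaries}

\noindent
Fix a field $\F$ with algebraic closure $\overline\F$, and an integer $d\ge1$. (For $d=0$ the only LR triple consists of three zero maps, and it is normalized by convention.) We abbreviate
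\[ n=d+1, \]
and fix an $n$-dimensional vector space $V$ over $\F$. For any basis $\{v_j\}_{j=0}^d$ we put $v_j=0$ when $j<0$ or $j>d$.
\medskip

\noindent
Call a sequence $\{\psi_i\}_{i=0}^n$ in $\F$ \emph{admissible} if $\psi_0=\psi_n=0$ and all other terms are nonzero. A sequence of nonzero scalars is \emph{geometric} if the ratio of consecutive terms is constant.
\medskip

\noindent
For $0\ne q\in\F$ and $k\in\mathbb Z$, put $[k]_q=(q^k-1)/(q-1)$ if $q\neq1$, and $[k]_1=k$. We drop the subscript when it is understood, and write $[k]!=[1][2]\cdots[k]$. For all integers $k,l$,
\begin{equation}\label{eq:qint}
[k+l]=[k]+q^k[l],\qquad\qquad [-k]=-q^{-k}[k].
\end{equation}

\section{LR pairs}

\begin{definition}
Linear maps $X,Y$ on $V$ form an \emph{LR pair} if $V$ is a direct sum of lines $V_0,\dots,V_d$ with $XV_j=V_{j-1}$ and $YV_j=V_{j+1}$ for $0\le j\le d$, where $V_{-1}=V_n=0$.
\end{definition}

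\noindent
For such a pair $V_0=\ker X$ and $V_j=Y^jV_0$. So the lines are unique; they form the \emph{$(X,Y)$-decomposition}. Choosing $0\ne u_0\in\ker X$ and putting $u_j=Y^ju_0$, we get a basis with
\begin{equation}\label{eq:pair}
Xu_j=\psi_ju_{j-1},\qquad Yu_j=u_{j+1}\qquad\qquad(0\le j\le d)
\end{equation}
for an admissible sequence $\psi$. Conversely, \eqref{eq:pair} defines an LR pair for every admissible $\psi$. The scalar $\psi_j$ is the eigenvalue of $YX$ on $V_j$, and $\psi$ is called the \emph{parameter sequence} of $X,Y$. The pair $Y,X$ is an LR pair with decomposition $\{V_{d-j}\}$ and parameter sequence $\{\psi_{n-j}\}$.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:pair}. Let $f=\sum_{i=0}^d\alpha_ix^i\in\F[x]$ with $\alpha_0=1$, and consider the basis $e_j=f(Y)u_j$. For $0\le j\le d$ put
\[ R_j=Xe_j-\psi_je_{j-1}-\alpha_1(\psi_{j+1}-\psi_j)e_j. \]
\begin{enumerate}
\item[\rm(i)] $R_j$ lies in the span of $e_{j+1},\dots,e_d$. In particular $R_d=0$.
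\item[\rm(ii)] Let $r_1,\dots,r_d\in\F$. Then $R_j=r_{j+1}e_{j+1}$ for $0\le j<d$ if and only if
\begin{equation}\label{eq:key}
\alpha_i(\psi_{i+j}-\psi_j)=\alpha_1\alpha_{i-1}(\psi_{j+1}-\psi_j)+\alpha_{i-2}r_{j+1}
\end{equation}
for all $i\ge2$ and $j\ge0$ with $i+j\le n$.
\end{enumerate}
\end{lemma}

\noindent
The symbol $\alpha_n$ occurs in \eqref{eq:key} only with the factor $\psi_n-\psi_0=0$, so it may be given any value.

\begin{proof}
We have $e_j=\sum_i\alpha_iu_{i+j}$. Hence, with $\alpha_{-1}=0$,
\[
R_j=\sum_{i=0}^{n-j}\Bigl(\alpha_i(\psi_{i+j}-\psi_j)-\alpha_1\alpha_{i-1}(\psi_{j+1}-\psi_j)\Bigr)u_{i+j-1}.
\]
The terms $i=0,1$ vanish. This gives (i), because $u_{j+1},\dots,u_d$ and $e_{j+1},\dots,e_d$ have the same span. For (ii), compare with $e_{j+1}=\sum_{i\ge2}\alpha_{i-2}u_{i+j-1}$.
\end{proof}

\section{LR triples}

\begin{definition}
Linear maps $A,B,C$ on $V$ form an \emph{LR triple} of \emph{diameter} $d$ if every two of them form an LR pair. The \emph{parameter array} $(\vp;\vp';\vp'')$ consists of the parameter sequences of the pairs $A,B$ and $B,C$ and $C,A$. Two LR triples are \emph{isomorphic} if one linear bijection intertwines their first, second, and third maps.
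\end{definition}

\noindent
As in \cite{T}, one prime refers to the triple $B,C,A$ and two primes to $C,A,B$. We call these the \emph{rotations} of $A,B,C$.
\medskip

\noindent
Let $u_0$ span $\ker B$ and let $e_0$ span $\ker A$. The vectors $u_j=C^ju_0$ form a basis, and so do the vectors $e_j=C^je_0$. Write $e_0=f(C)u_0$ with $\deg f\le d$. Since $C^de_0\ne0$ we have $f(0)\ne0$, and we rescale $e_0$ to make $f(0)=1$. Thus there is a unique polynomial $f=\sum_{i=0}^d\alpha_ix^i$ such that
\[ \alpha_0=1,\qquad\qquad \ker A=f(C)\ker B. \]
We call $f$ the \emph{Toeplitz polynomial}. The transition matrix from $\{u_{d-j}\}$ to $\{e_{d-j}\}$ is upper triangular Toeplitz with parameters $\alpha_i$, so these scalars agree with the $\alpha_i$ of \cite{T}. Interchanging $A$ and $B$ replaces $f$ by its inverse modulo $x^n$, which is
\begin{equation}\label{eq:inv}
1-\alpha_1x+(\alpha_1^2-\alpha_2)x^2+\cdots.
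\end{equation}
Define
\[ r_i=\vp_i/\vp''_{n-i}\qquad\qquad(1\le i\le d). \]

\begin{proposition}\label{prop:form}
For an LR triple $A,B,C$ and $0\le j\le d$,
\begin{equation}\label{eq:form}
\begin{gathered}
Ae_j=\vp''_{n-j}e_{j-1},\qquad\qquad Ce_j=e_{j+1},\\
Be_j=\vp'_je_{j-1}+\alpha_1(\vp'_{j+1}-\vp'_j)e_j+r_{j+1}e_{j+1},
\end{gathered}
\end{equation}
the last term being absent for $j=d$. Moreover
\begin{equation}\label{eq:prop}
\alpha_1\vp'_i=\alpha'_1\vp_i\qquad\qquad(0\le i\le n),
\end{equation}
and for $i\ge2$, $j\ge0$, $i+j\le n$,
\begin{equation}\label{eq:E}
\alpha_i(\vp'_{i+j}-\vp'_j)=\alpha_1\alpha_{i-1}(\vp'_{j+1}-\vp'_j)+\alpha_{i-2}r_{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
The formulas for $A$ and $C$ are \eqref{eq:pair} for the pair $A,C$. Lemma \ref{lem:key}(i) for the pair $B,C$ gives
\begin{equation}\label{eq:half}
Be_j\equiv\vp'_je_{j-1}+\alpha_1(\vp'_{j+1}-\vp'_j)e_j\pmod{e_{j+1},\dots,e_d}.
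\end{equation}
Apply \eqref{eq:half} to the triple $C,B,A$. This replaces $\vp'_k$ by $\vp_{n-k}$, and $e_k$ by $A^ke_d=\vp''_1\cdots\vp''_ke_{d-k}$. By \eqref{eq:inv} for $B,C,A$, it replaces $\alpha_1$ by $-\alpha'_1$. Taking $k=d-j$ and dividing by $\vp''_1\cdots\vp''_k$, we get
\[
Be_j\equiv r_{j+1}e_{j+1}+\alpha'_1(\vp_{j+1}-\vp_j)e_j\pmod{e_0,\dots,e_{j-1}}.
\]
The two congruences together give \eqref{eq:form}. Equating their coefficients of $e_j$ and summing over $j<i$ gives \eqref{eq:prop}. Finally \eqref{eq:E} follows from \eqref{eq:form} and Lemma \ref{lem:key}(ii).
\end{proof}

\noindent
The following converse will produce all the examples.

\begin{proposition}\label{prop:exist}
Let $\vp,\vp',\vp''$ be admissible, and let $f=\sum_{i=0}^d\alpha_ix^i\in\F[x]$ with $\alpha_0=1$. Suppose that $\vp=\vp'$ or $\alpha_1=0$. Suppose also that \eqref{eq:E} holds, both as written and with $\vp,\vp'$ interchanged. Then some LR triple on $V$ has parameter array $(\vp;\vp';\vp'')$ and Toeplitz polynomial $f$.
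\end{proposition}

\begin{proof}
Take a basis $\{e_j\}$ and define $A,B,C$ by \eqref{eq:form}. Then $C,A$ is an LR pair with parameter sequence $\vp''$. Put $u_j=f(C)^{-1}e_j$. By Lemma \ref{lem:key}, the map $u_j\mapsto\vp'_ju_{j-1}$ agrees with $B$ on every $e_j$. Hence $B,C$ is an LR pair with parameter sequence $\vp'$, and $\ker A=f(C)\ker B$.

For the remaining pair we transpose. Define a basis $\{\xi_j\}$ of the dual space by $\xi_j(e_k)=0$ for $k\ne j$ and $\xi_j(e_j)=\vp''_d\vp''_{d-1}\cdots\vp''_{n-j}$. Since $\alpha_1\vp'_i=\alpha_1\vp_i$ for all $i$, the transposes of $A,B$ satisfy
\[
A^{\sf T}\xi_j=\xi_{j+1},\qquad
B^{\sf T}\xi_j=\vp_j\xi_{j-1}+\alpha_1(\vp_{j+1}-\vp_j)\xi_j+\frac{\vp'_{j+1}}{\vp''_{d-j}}\xi_{j+1}.
\]
These are the formulas \eqref{eq:form} for $C,B$ with $\vp,\vp'$ interchanged. By the previous paragraph, $X=B^{\sf T}$ and $Y=A^{\sf T}$ satisfy \eqref{eq:pair} in some basis, with $\psi=\vp$. The dual basis $\{v_j\}$ of $V$ satisfies $Av_j=v_{j-1}$ and $Bv_j=\vp_{j+1}v_{j+1}$. So $A,B$ is an LR pair with parameter sequence $\vp$.
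\end{proof}

\section{Bipartite and normalized LR triples}

\begin{definition}
An LR triple is \emph{bipartite} if each of its maps has zero diagonal with respect to the decomposition of the other two.
\end{definition}

\begin{lemma}\label{lem:bip}
For a nonbipartite LR triple, $\alpha_1,\alpha'_1,\alpha''_1$ are nonzero. For a bipartite LR triple, $d$ is even, and for $0\le i\le d$ each of $\alpha_i,\alpha'_i,\alpha''_i$ is nonzero exactly when $i$ is even.
\end{lemma}

\begin{proof}
By \eqref{eq:form}, the diagonal of $B$ vanishes if and only if $\alpha_1=0$. By \eqref{eq:prop} and its rotations, $\alpha_1,\alpha'_1,\alpha''_1$ are all zero or all nonzero. This proves the first assertion. If $\alpha_1=0$, then \eqref{eq:E} at $j=0$ reads $\alpha_i\vp'_i=\alpha_{i-2}r_1$. For $i\le d$ this shows inductively that $\alpha_i\ne0$ exactly when $i$ is even. For $i=n$ it gives $\alpha_{d-1}=0$, so $d$ is even. The same applies to the rotations.
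\end{proof}

\begin{definition}
A nonbipartite LR triple is \emph{normalized} if $\alpha_1=\alpha'_1=\alpha''_1=1$. A bipartite LR triple is \emph{normalized} if $\alpha_2=\alpha'_2=\alpha''_2=1$.
\end{definition}

\noindent
Let $A,B,C$ be bipartite. Since $f$ is an even polynomial, the $u_j$ with $j$ of a given parity span the same subspace as the $e_j$ with $j$ of that parity. Since $d$ is even, reversing a decomposition preserves parity. Applying this to the rotations too, we see that the sum $V_{\rm out}$ of the even components is the same for all three decompositions, and so is the sum $V_{\rm in}$ of the odd components. For $X\in\{A,B,C\}$ write $X=X_{\rm out}+X_{\rm in}$, where $X_{\rm out}$ vanishes on $V_{\rm in}$ and $X_{\rm in}$ vanishes on $V_{\rm out}$.

\begin{proposition}\label{prop:norm}
For an LR triple $A,B,C$ there are unique nonzero $a,b,c\in\F$ such that the following is a normalized LR triple:
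\begin{align*}
&aA,\quad bB,\quad cC&&\text{\rm(if $A,B,C$ is nonbipartite)},\\
&aA_{\rm out}+A_{\rm in},\quad bB_{\rm out}+B_{\rm in},\quad cC_{\rm out}+C_{\rm in}&&\text{\rm(if $A,B,C$ is bipartite)}.
\end{align*}
\end{proposition}

\begin{proof}
For any nonzero $a,b,c$ the displayed maps form an LR triple with the same decompositions and kernels as $A,B,C$. In the first case its Toeplitz polynomial is $f(x/c)$. In the second case it is $\sum_kc^{-k}\alpha_{2k}x^{2k}$, because $(cC_{\rm out}+C_{\rm in})^2=cC^2$. By rotation and Lemma \ref{lem:bip}, the unique solution $(a,b,c)$ is $(\alpha'_1,\alpha''_1,\alpha_1)$ or $(\alpha'_2,\alpha''_2,\alpha_2)$, respectively.
\end{proof}

\begin{corollary}\label{cor:red}
The following {\rm(i), (ii)} hold.
\begin{enumerate}
\item[\rm(i)] Two normalized LR triples, both bipartite or both nonbipartite, are isomorphic if and only if they have the same parameter array.
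\item[\rm(ii)] The parameter arrays of the normalized nonbipartite LR triples are the arrays $(\vp;\vp;\vp)$, with $\vp$ admissible, for which there exist scalars $\alpha_i\in\F$ with $\alpha_0=\alpha_1=1$ and
\begin{equation}\label{eq:N}
\alpha_i(\vp_{i+j}-\vp_j)=\alpha_{i-1}(\vp_{j+1}-\vp_j)+\alpha_{i-2}r_{j+1}
\end{equation}
for $i\ge2$, $j\ge0$, $i+j\le n$. Here $r_i=\vp_i/\vp_{n-i}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The parameter array is an isomorphism invariant. By \eqref{eq:form} it determines the triple once $\alpha_1$ is known, and $\alpha_1$ is $0$ for both triples or $1$ for both.

(ii) Necessity follows from \eqref{eq:E} and \eqref{eq:prop} with its rotations. Conversely, Proposition \ref{prop:exist} gives an LR triple with array $(\vp;\vp;\vp)$ and $\alpha_1=1$. Then $\alpha'_1=\alpha''_1=1$ by \eqref{eq:prop} and its rotations.
\end{proof}

\noindent
For $d=1$ every LR triple is nonbipartite, and \eqref{eq:N} is the single equation $0=\vp_1+1$. So up to isomorphism exactly one normalized LR triple has diameter $1$.

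\section{The nine families; an overview}

\noindent
From now on $d\ge2$. We list the families of \cite[Sections 27--30]{T}; the notation $[k]$ lets us merge some of them. Examples \ref{ex:W}--\ref{ex:N} are nonbipartite, with $\vp=\vp'=\vp''$.

\begin{example}\label{ex:W}
Let $q\in\F$ be a root of unity, of order $2n$ if ${\rm Char}(\F)\ne2$ and of order $n$ if ${\rm Char}(\F)=2$. For an integer $j$ put
\[ \vp_i=\frac{(1+q^{2j+1})^2(1-q^{-2i})}{q^{2j+1}(q-q^{-1})^2}. \]
For $d$ even and $0\le j<d/2$ this is ${\rm NBWeyl}^+_d(\F;j,q)$. For $d$ odd, ${\rm Char}(\F)\ne2$, and $0\le j<(d-1)/4$, it is ${\rm NBWeyl}^-_d(\F;j,q)$. Next let $d\equiv1\pmod4$ and ${\rm Char}(\F)\ne2$, and let $t\in\F$ be a root of unity of order $n$. Then ${\rm NBWeyl}^-_d(\F;t)$ is given by
\[ \vp_i=\frac{2t(1-t^i)}{(1-t)^2}. \]
\end{example}

\begin{example}\label{ex:G}
Let $0\ne q\in\F$ satisfy $[i]_q\ne0$ for $1\le i\le d$, and $q^n\ne-1$. Put
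\[ \vp_i=q\,[i]_q\,[i-n]_q. \]
For $q\ne1$ this is ${\rm NBG}_d(\F;q)$. For $q=1$ it is ${\rm NBG}_d(\F;1)$, and the conditions then say that ${\rm Char}(\F)$ is zero or exceeds $d$.
\end{example}

\begin{example}\label{ex:N}
Let $d\ge4$ be even. Let $0\ne t\in\F$ satisfy $t^k\ne1$ for $1\le k\le d/2$, and $t^n\ne1$. Then ${\rm NBNG}_d(\F;t)$ is given by
\[ \vp_{2k}=t^k-1,\qquad \vp_{n-2k}=t^{-k}-1\qquad\qquad(0\le k\le d/2). \]
\end{example}

\begin{example}\label{ex:B}
Let $d=2m$ be even. Let $0\ne t\in\F$ satisfy $[k]_t\ne0$ for $1\le k\le m$, with $t=1$ if $d=2$. Let $\rho_0,\rho'_0,\rho''_0\in\F$ satisfy $\rho_0\rho'_0\rho''_0=-t^{1-m}$. Put
\begin{equation}\label{eq:B}
\vp_{2k}=\rho_0[k]_t,\qquad \vp_{n-2k}=t[-k]_t/\rho_0\qquad\qquad(0\le k\le m),
\end{equation}
and define $\vp',\vp''$ in the same way from $\rho'_0,\rho''_0$. This example is bipartite. For $d\ge4$ it is ${\rm B}_d(\F;t,\rho_0,\rho'_0,\rho''_0)$ or ${\rm B}_d(\F;1,\rho_0,\rho'_0,\rho''_0)$, according as $t\ne1$ or $t=1$. For $d=2$ it is ${\rm B}_2(\F;\rho_0,\rho'_0,\rho''_0)$.
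\end{example}

\begin{theorem}[Terwilliger \cite{T}]\label{thm:main}
Let $d\ge2$. For every choice of parameters in Examples \ref{ex:W}--\ref{ex:B} there is a normalized LR triple over $\F$ as described there. Every normalized LR triple over $\F$ of diameter $d$ is isomorphic to exactly one of these.
\end{theorem}

\noindent
For a normalized nonbipartite triple whose sequence $\{r_i\}_{i=1}^d$ is geometric, we write $r_i=r_0s^i$ and use this formula to define $r_0$ and $r_n$. The normalized LR triples of diameter $d$ now split into four disjoint classes, each closed under isomorphism.
\begin{center}
\begin{tabular}{c|l|c}
class&defining condition&Example\\ \hline
${\rm NBWeyl}_d(\F)$&nonbipartite, $\{r_i\}$ geometric, $r_0=-1$&\ref{ex:W}\\
${\rm NBG}_d(\F)$&nonbipartite, $\{r_i\}$ geometric, $r_0\ne-1$&\ref{ex:G}\\
${\rm NBNG}_d(\F)$&nonbipartite, $\{r_i\}$ not geometric&\ref{ex:N}\\
${\rm B}_d(\F)$&bipartite&\ref{ex:B}
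\end{tabular}
\end{center}
(The first two classes are separated in \cite{T} by a different test, with the same outcome.) Theorems \ref{thm:W}, \ref{thm:G}, \ref{thm:N}, \ref{thm:B} below show that the parameter arrays in each class are those of its Example, each listed once. With Corollary \ref{cor:red}(i) they prove Theorem \ref{thm:main}.

\section{The sequence $\{r_i\}_{i=1}^d$}

\noindent
In this section we fix a normalized nonbipartite LR triple, and exploit the symmetry $r_ir_{n-i}=1$. Abbreviate
\[ \alpha=\alpha_2,\qquad \beta=1-\alpha,\qquad \delta_i=\vp_{i+1}-\vp_i\quad(0\le i\le d). \]
The case $i=2$ of \eqref{eq:N} can be written
\begin{equation}\label{eq:one}
\alpha\vp_{i+1}-\vp_i+\beta\vp_{i-1}=r_i\qquad\qquad(1\le i\le d).
\end{equation}
The left side equals $\alpha\delta_i-\beta\delta_{i-1}$.

\begin{lemma}\label{lem:nongeo}
If $\{r_i\}$ is not geometric, then $\alpha\vp_{i+1}+\beta\vp_{i-1}$ is the same for all $1\le i\le d$.
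\end{lemma}

\begin{proof}
The hypothesis forces $d\ge3$. Put $\varepsilon=\alpha_3-\alpha$. In the case $i=3$ of \eqref{eq:N}, eliminate $r_{j+1}$ by \eqref{eq:one}. The result is
\begin{equation}\label{eq:three}
(\beta+\varepsilon)\delta_j+\varepsilon\delta_{j+1}+(\alpha+\varepsilon)\delta_{j+2}=0\qquad\qquad(0\le j\le d-2).
\end{equation}
Since $r_i=\alpha\delta_i-\beta\delta_{i-1}$, it follows that
\[ (\beta+\varepsilon)r_{i-1}+\varepsilon r_i+(\alpha+\varepsilon)r_{i+1}=0\qquad\qquad(2\le i\le d-1). \]
Replace $i$ by $n-i$, use $r_{n-k}=1/r_k$, and multiply by $r_{i-1}r_{i+1}$:
\[ (\beta+\varepsilon)r_{i-1}+\varepsilon\,\frac{r_{i-1}r_{i+1}}{r_i}+(\alpha+\varepsilon)r_{i+1}=0\qquad\qquad(2\le i\le d-1). \]
Subtracting gives $\varepsilon(r_i^2-r_{i-1}r_{i+1})=0$ for all these $i$. As $\{r_i\}$ is not geometric, $\varepsilon=0$. Now \eqref{eq:three} reads $\alpha\delta_{j+2}+\beta\delta_j=0$, which is the assertion.
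\end{proof}

\begin{proposition}\label{prop:geo}
Suppose that $r_i=r_0s^i$ is geometric.
\begin{enumerate}
\item[\rm(i)] If $r_0=-1$, then there is $\kappa\in\F$ with $\vp_i=\kappa(1-s^i)$ for $0\le i\le n$.
\item[\rm(ii)] If $r_0\ne-1$, then there is $0\ne q\in\F$ with $r_0=q^{-n}$ and $\vp_i=q[i]_q[i-n]_q$ for $0\le i\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le k\le n$ we have $r_kr_{n-k}=1$ and $\vp_{n-k}=\vp_k/r_k$. So replacing $i$ by $n-i$ in \eqref{eq:one} and multiplying by $r_i$ gives
\begin{equation}\label{eq:two}
\beta s^{-1}\vp_{i+1}-\vp_i+\alpha s\vp_{i-1}=1\qquad\qquad(1\le i\le d).
\end{equation}

\noindent\emph{Case $s\ne1$.}
We have $\alpha s\ne\beta$, since otherwise \eqref{eq:one}, \eqref{eq:two} have the same left side and $r_1=r_2=1$. Therefore
\[ \mu=\alpha s-1+\beta s^{-1}=(s-1)(\alpha s-\beta)/s \]
is nonzero. Put $z_i=\mu\vp_i-1-r_i$ for $0\le i\le n$. Then \eqref{eq:one}, \eqref{eq:two} become
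\[ z_i=\alpha z_{i+1}+\beta z_{i-1}=\beta s^{-1}z_{i+1}+\alpha sz_{i-1}\qquad\qquad(1\le i\le d). \]
Since $\alpha s\ne\beta$, it follows that
\[ z_{i+1}=sz_{i-1},\qquad z_i=qz_{i-1}\qquad(1\le i\le d),\qquad\text{where } q=\alpha s+\beta. \]
If $r_0=-1$ then $z_0=0$. So every $z_i$ is zero, and (i) holds with $\kappa=1/\mu$.

Let $r_0\ne-1$, so that $z_0\ne0$. From $sz_0=z_2=q^2z_0$ we get $s=q^2$. Hence $z_i=q^iz_0$ for $0\le i\le n$; that is,
\[ \mu\vp_i=(1-q^i)(1-r_0q^i). \]
Since $\vp_n=0$, either $r_0=q^{-n}$ or $q^n=1$. In the latter event $r_0^2=r_0r_n=1$, so again $r_0=1=q^{-n}$. Finally $q=\alpha q^2+1-\alpha$ and $q^2\ne1$ give $\alpha=1/(1+q)$, and so $\mu=(q-1)^2/q$. This yields (ii).
\medskip

\noindent\emph{Case $s=1$.}
Now \eqref{eq:one}, \eqref{eq:two} read
\begin{equation}\label{eq:sone}
\alpha\delta_i-\beta\delta_{i-1}=r_0,\qquad \beta\delta_i-\alpha\delta_{i-1}=1\qquad\qquad(1\le i\le d).
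\end{equation}
Suppose $\alpha=\beta$. Then $2\alpha=1$, so $r_0=1\ne-1$ and $\delta_i=\delta_0+2i$. From $r_1=1$ we get $\delta_d=-\delta_0$, so $\delta_0=-d$. Hence $\vp_i=i(i-n)$, which is (ii) with $q=1$.

It remains to exclude $\alpha\ne\beta$. In that event the system \eqref{eq:sone} has determinant $\beta^2-\alpha^2=\beta-\alpha\ne0$, so the pair $(\delta_{i-1},\delta_i)$ does not depend on $i$. As $d\ge2$, all $\delta_i$ are equal, and $\vp_i=i\vp_1$ for $0\le i\le n$. By admissibility $n$ is the characteristic of $\F$, an odd prime. Put $h_i=i!\,\alpha_i$ and $c=r_1/\vp_1$. Then $h_0=h_1=1$ and $h_n=0$, and \eqref{eq:N} at $j=0$ gives
\[ h_i=h_{i-1}+(i-1)c\,h_{i-2}\qquad\qquad(2\le i\le n). \]
This is the classical recurrence for the involutions of $i$ points, counted with weight $c$ per transposition: the last point is fixed, or it is paired with one of the other $i-1$. Therefore
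\[ h_n=\sum_{0\le k<n/2}\frac{n!}{2^k\,k!\,(n-2k)!}\,c^k. \]
For $k\ge1$ the integer coefficient is divisible by the odd prime $n$. So $h_n=1$, a contradiction.
\end{proof}

\section{The LR triples in ${\rm NBWeyl}_d(\F)$}

\noindent
We first decide which values of $\kappa$ occur in Proposition \ref{prop:geo}(i).

\begin{lemma}\label{lem:weyl}
Let $t\in\F$ be a root of unity of order $n$, let $-2\ne\sigma\in\F$, and put
\begin{equation}\label{eq:W}
\vp_i=\kappa(1-t^i),\qquad\qquad \kappa=\frac{t(\sigma+2)}{(1-t)^2}.
\end{equation}
Then $r_i=-t^i$. A normalized nonbipartite LR triple with parameter array $(\vp;\vp;\vp)$ exists if and only if $\sigma=w+w^{-1}$ for some $w\in\overline\F$ with $w^n=-1$.
\end{lemma}

\begin{proof}
We have $r_i=(1-t^i)/(1-t^{-i})=-t^i$ and $\vp_{i+j}-\vp_j=t^j\vp_i$. So the case $(i,j)$ of \eqref{eq:N} is $t^j$ times the case $(i,0)$, and \eqref{eq:N} amounts to
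\[ (1-t^i)\alpha_i-(1-t)\alpha_{i-1}+(t/\kappa)\alpha_{i-2}=0\qquad\qquad(2\le i\le n). \]
Starting from $\alpha_0=\alpha_1=1$, the equations with $i\le d$ define $f=\sum_{i=0}^d\alpha_ix^i$. Let $c$ denote the left side at $i=n$. By Corollary \ref{cor:red}(ii), the triple exists if and only if $c=0$.

Over $\overline\F$ factor
\[ g(x)=1-(1-t)x+(t/\kappa)x^2=(1-ax)(1-bx). \]
By construction
\[ g(x)f(x)\equiv f(tx)(1+cx^n)\pmod{x^{n+1}}. \]
Substitute $t^kx$ for $x$, multiply over $0\le k<n$, and cancel the unit $\prod_kf(t^kx)$. We obtain
\[ (1-a^nx^n)(1-b^nx^n)\equiv1+ncx^n\pmod{x^{n+1}}. \]
Since $t$ has order $n$, we have $n\ne0$ in $\F$. So $c=0$ if and only if $(a/b)^n=-1$. Finally $(a+b)^2/(ab)=\sigma+2$, so the solutions of $w+w^{-1}=\sigma$ are $a/b$ and $b/a$.
\end{proof}

\begin{theorem}\label{thm:W}
Example \ref{ex:W} lists, without repetition, the parameter arrays of the LR triples in ${\rm NBWeyl}_d(\F)$.
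\end{theorem}

\begin{proof}
In Proposition \ref{prop:geo}(i), admissibility forces $\kappa\ne0$ and forces $s$ to have order $n$. So by Lemma \ref{lem:weyl} the arrays in question are given by \eqref{eq:W}, where $t\in\F$ has order $n$ and $\sigma\in\F$ has the form $w+w^{-1}$ with $w^n=-1$, $w\ne-1$. The array determines $(t,\sigma)$. We only have to match these pairs with the labels in Example \ref{ex:W}.

Given $t$, consider $q\in\overline\F$ such that
\begin{equation}\label{eq:q}
q^{-2}=t,\qquad\qquad q^n=-1.
\end{equation}
The condition on the order of $q$ in Example \ref{ex:W} says precisely that $q^{-2}$ has order $n$ and $q^n=-1$. Under \eqref{eq:q}, the solutions of $w^n=-1$ are the distinct elements $q^{2j+1}$ $(0\le j\le d)$. Inversion sends $j$ to $d-j$, and $w=-1$ occurs exactly for $j=d/2$. So the candidates for $\sigma$ are the distinct elements
\[ \sigma_j=q^{2j+1}+q^{-2j-1}\qquad\qquad(0\le j<d/2). \]
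For $\sigma=\sigma_j$, formula \eqref{eq:W} is the first formula of Example \ref{ex:W}.

Let $d$ be even. Then \eqref{eq:q} has the unique solution $q=-t^{d/2}$, which lies in $\F$. We obtain each ${\rm NBWeyl}^+_d(\F;j,q)$ once.

Let $d$ be odd. Then ${\rm Char}(\F)\ne2$ and $t^{n/2}=-1$, so \eqref{eq:q} has two solutions $\pm q$. Changing the sign of $q$ turns $\sigma_j$ into $-\sigma_j=\sigma_{(d-1)/2-j}$. In particular $\sigma_j=0$ exactly when $j=(d-1)/4$, and this value gives ${\rm NBWeyl}^-_d(\F;t)$. Every other candidate arises from exactly one choice of sign and one $j<(d-1)/4$. Since $q\sigma_j=t^{-j-1}+t^j$ is then a nonzero element of $\F$, we have $\sigma_j\in\F$ if and only if $q\in\F$. We obtain each ${\rm NBWeyl}^-_d(\F;j,q)$ once.
\end{proof}

\section{The LR triples in ${\rm NBG}_d(\F)$}

\begin{lemma}\label{lem:G}
Each array in Example \ref{ex:G} belongs to an LR triple in ${\rm NBG}_d(\F)$, and it determines $q$.
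\end{lemma}

\begin{proof}
By \eqref{eq:qint}, $\vp$ is admissible and $r_i=q^{2i-n}$. So $\{r_i\}$ is geometric with $r_0=q^{-n}\ne-1$. Also by \eqref{eq:qint},
\[ \vp_{i+j}=q\bigl([j]+q^j[i]\bigr)\bigl([j-n]+q^{j-n}[i]\bigr)=\vp_j+c_j[i]+q^{2j+1-n}[i]^2, \]
where $c_j$ does not depend on $i$. Eliminate $c_j$ using the case $i=1$, and use $[i]-1=q[i-1]$. This gives
\[ \vp_{i+j}-\vp_j=[i](\vp_{j+1}-\vp_j)+[i][i-1]r_{j+1}. \]
Hence \eqref{eq:N} holds for $i\le d$ with $\alpha_i=1/[i]!$. For $i=n$ it reads $0=\alpha_dr_1(\vp_d+[d])$, which holds since $\vp_d=q[d][-1]=-[d]$. The triple exists by Corollary \ref{cor:red}(ii). By \eqref{eq:one} at $i=1$, the array determines $\alpha_2=1/(1+q)$.
\end{proof}

\begin{theorem}\label{thm:G}
Example \ref{ex:G} lists, without repetition, the parameter arrays of the LR triples in ${\rm NBG}_d(\F)$.
\end{theorem}

\begin{proof}
For a triple in this class, Proposition \ref{prop:geo}(ii) gives the formula for $\vp_i$, with $q^{-n}=r_0\ne-1$. For $1\le i\le d$ we have $[i]_q\ne0$ because $\vp_i\ne0$. Lemma \ref{lem:G} does the rest.
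\end{proof}

\section{The LR triples in ${\rm NBNG}_d(\F)$}

\noindent
In this section we write $y_i=1+\vp_i$ for $0\le i\le n$. Thus $y_0=y_n=1$.

\begin{lemma}\label{lem:N}
Each array in Example \ref{ex:N} belongs to an LR triple in ${\rm NBNG}_d(\F)$, and it determines $t$.
\end{lemma}

\begin{proof}
The sequence $\vp$ is admissible, with $y_{i+2}=ty_i$ and $y_iy_{n-i}=1$. Hence $t=y_2$ and $r_i=-y_i$. The sequence $\{r_i\}$ is not geometric, since $r_1r_3=t^{2-n}\ne t^2=r_2^2$. Put
\[ \alpha_{2k}=\alpha_{2k+1}=\frac1{(1-t)(1-t^2)\cdots(1-t^k)}\qquad\qquad(0\le k\le d/2). \]
For $i=2k$ and $i=2k+1$, equation \eqref{eq:N} simplifies to
\[ \alpha_{2k}(t^k-1)y_l=-\alpha_{2k-2}\,y_l \]
with $l=j$ and $l=j+1$, respectively. This holds, so the triple exists by Corollary \ref{cor:red}(ii).
\end{proof}

\begin{theorem}\label{thm:N}
Example \ref{ex:N} lists, without repetition, the parameter arrays of the LR triples in ${\rm NBNG}_d(\F)$.
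\end{theorem}

\begin{proof}
Take a triple in this class, and let $K$ be the constant from Lemma \ref{lem:nongeo}. By \eqref{eq:one} we have $r_i=K-\vp_i$, that is,
\[ \vp_i=K\vp_{n-i}-\vp_i\vp_{n-i}\qquad\qquad(1\le i\le d). \]
Subtracting the same equation for $n-i$ gives $(K+1)(\vp_i-\vp_{n-i})=0$. Not every $r_i$ is $1$, so $K=-1$. Consequently
\[ y_i=-r_i,\qquad \alpha y_{i+1}+\beta y_{i-1}=0\qquad\qquad(1\le i\le d). \]
All $y_i$ are nonzero and $\alpha+\beta=1$, so $\alpha,\beta$ are nonzero. Thus $y_{i+1}=ty_{i-1}$ with $t=-\beta/\alpha\ne0$.

We have $y_1^2\ne t$, since otherwise $y_i=y_1^i$ and $\{r_i\}$ is geometric. If $n$ were even, then $t^{n/2}=y_n=1$ and $1=y_1y_d=y_1^2t^{n/2-1}=y_1^2/t$, a contradiction. So $d$ is even, and $d\ge4$ because any two nonzero scalars form a geometric sequence. From $y_0=y_n=1$ we get $y_{2k}=t^k$ and $y_{n-2k}=t^{-k}$. The condition $y_1^2\ne t$ becomes $t^n\ne1$, and $\vp_{2k}\ne0$ gives $t^k\ne1$ for $1\le k\le d/2$. So the array occurs in Example \ref{ex:N}. Lemma \ref{lem:N} does the rest.
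\end{proof}

\section{The LR triples in ${\rm B}_d(\F)$}

\noindent
By Lemma \ref{lem:bip} we may assume that $d=2m$ is even. For $1\le i\le d$ write $D_i=\vp_{i+1}-\vp_{i-1}$, and define $D'_i,D''_i$ likewise. Both directions of the argument go through the equations
\begin{equation}\label{eq:six}
D_i=\frac{\vp'_i}{\vp''_{n-i}}=\frac{\vp''_i}{\vp'_{n-i}},\qquad
D'_i=\frac{\vp''_i}{\vp_{n-i}}=\frac{\vp_i}{\vp''_{n-i}},\qquad
D''_i=\frac{\vp_i}{\vp'_{n-i}}=\frac{\vp'_i}{\vp_{n-i}}.
\end{equation}

\begin{lemma}\label{lem:B}
Each array in Example \ref{ex:B} belongs to an LR triple in ${\rm B}_d(\F)$, and it determines $t,\rho_0,\rho'_0,\rho''_0$.
\end{lemma}

\begin{proof}
The three sequences are admissible. For $0\le k<m$, equations \eqref{eq:qint} and \eqref{eq:B} give $D'_{2k+1}=\rho'_0t^k$ and $D'_{n-2k-1}=(\rho'_0t^k)^{-1}$, as well as
\[
\frac{\vp_{2k+1}}{\vp''_{n-2k-1}}=\frac{\vp''_{2k+1}}{\vp_{n-2k-1}}=\frac{t[k-m]_t}{\rho_0\rho''_0[m-k]_t}=\rho'_0t^k.
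\]
This proves the middle part of \eqref{eq:six}, and the rest follows by symmetry. We also see that $D'_{i+2}=tD'_i$, and so
\[ \vp'_{j+2k}-\vp'_j=[k]_tD'_{j+1}=[k]_t\,r_{j+1}\qquad\qquad(k\ge1,\ j\ge0,\ j+2k\le n). \]
Thus \eqref{eq:E} holds with $\alpha_{2k}=1/[k]_t!$ and $\alpha_{2k+1}=0$. By symmetry it also holds with $\vp,\vp'$ interchanged. Proposition \ref{prop:exist} gives an LR triple with this array and $\alpha_1=0$, $\alpha_2=1$. It is bipartite by Lemma \ref{lem:bip}. For its rotations, the case $i=2$ of \eqref{eq:E} together with \eqref{eq:six} gives $\alpha'_2=\alpha''_2=1$. So it is normalized.

Finally $\rho_0=\vp_2$, $\rho'_0=\vp'_2$, $\rho''_0=\vp''_2$, and $1+t=\vp_4/\vp_2$ if $d\ge4$.
\end{proof}

\begin{theorem}\label{thm:B}
Example \ref{ex:B} lists, without repetition, the parameter arrays of the LR triples in ${\rm B}_d(\F)$.
\end{theorem}

\begin{proof}
Take $A,B,C$ in this class. The case $i=2$ of \eqref{eq:E} says $D'_i=\vp_i/\vp''_{n-i}$. The triple $B,A,C$ has parameter array $(\vp_{n-i};\vp''_{n-i};\vp'_{n-i})$, and by \eqref{eq:inv} its Toeplitz polynomial is $1-x^2+\cdots$. For this triple the same case of \eqref{eq:E} says $D''_{n-i}=\vp_{n-i}/\vp'_i$. Rotating these two equations, we get \eqref{eq:six}.

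By \eqref{eq:six} we have $D_iD_{n-i}=1$ and $\vp_iD_i=\vp'_iD'_i=\vp''_iD''_i$. Summing the latter over an initial range of $i$ gives
\begin{equation}\label{eq:prod}
\vp_i\vp_{i+1}=\vp'_i\vp'_{i+1}=\vp''_i\vp''_{i+1}\qquad\qquad(1\le i\le d).
\end{equation}
If $d=2$, put $t=1$. If $d\ge4$, the case $i=4$ of \eqref{eq:E} says $\alpha_4(D'_i+D'_{i+2})=D'_i$ for $1\le i\le d-2$. So $D'_{i+2}=tD'_i$ for a nonzero constant $t$, and $1+t=\vp'_4/\vp'_2$. By \eqref{eq:prod} this ratio is the same for all three sequences. Hence the rotations have the same $t$, and in particular $D_{i+2}=tD_i$.

Put $\rho_0=D_1$, so that $D_d=1/\rho_0$. Summing from the two ends $\vp_0=\vp_n=0$, we find
\begin{align*}
\vp_{2k}&=D_1+D_3+\cdots+D_{2k-1}=\rho_0[k]_t,\\
\vp_{n-2k}&=-(D_d+D_{d-2}+\cdots+D_{d-2k+2})=t[-k]_t/\rho_0.
\end{align*}
This is \eqref{eq:B}, and the same holds for $\vp',\vp''$ with $\rho'_0=D'_1$, $\rho''_0=D''_1$. Admissibility gives $[k]_t\ne0$ for $1\le k\le m$. Finally, by \eqref{eq:six},
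\[ \rho_0=\frac{\vp'_1}{\vp''_d}=\frac{t[-m]_t}{\rho'_0\rho''_0[m]_t}=-\frac{t^{1-m}}{\rho'_0\rho''_0}. \]
So the array occurs in Example \ref{ex:B}. Lemma \ref{lem:B} does the rest.
\end{proof}

\noindent
This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{AAK}
M.~K.~Atakishiyeva, N.~M.~Atakishiyev, T.~H.~Koornwinder.
On a $q$-extension of Mehta's eigenvectors of the finite Fourier transform for $q$ a root of unity.
arXiv:0811.4100.

\bibitem{BT}
G.~Benkart, P.~Terwilliger.
The equitable basis for $\mathfrak{sl}_2$.
\emph{Math. Z.} 268 (2011) 535--557.

\bibitem{Chi}
T.~S.~Chihara.
Orthogonal polynomials with Brenke type generating functions.
\emph{Duke Math. J.} 35 (1968) 505--517.

\bibitem{ITW}
T.~Ito, P.~Terwilliger, C.~Weng.
The quantum algebra $U_q(\mathfrak{sl}_2)$ and its equitable presentation.
\emph{J. Algebra} 298 (2006) 284--301; arXiv:math/0507477.

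\bibitem{N1}
K.~Nomura.
Linear transformations that are tridiagonal with respect to the three decompositions for an LR triple.
arXiv:1508.04651.

\bibitem{N2}
K.~Nomura.
An LR pair that can be extended to an LR triple.
arXiv:1512.03840.

\bibitem{T}
P.~Terwilliger.
Lowering-raising triples and $U_q(\mathfrak{sl}_2)$.
\emph{Linear Algebra Appl.} 486 (2015) 1--172; arXiv:1505.01696.

\bibitem{T2}
P.~Terwilliger.
The $\mathbb Z_3$-symmetric down-up algebra.
arXiv:2306.04770.

\end{thebibliography}

\end{document}
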